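\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ce}{{\mathcal C}}
\newcommand{\Me}{{\mathcal M}}
\newcommand{\Oe}{{\mathcal O}}
\newcommand{\Ue}{{\mathcal U}}
\newcommand{\We}{{\mathcal W}}
\newcommand{\Xe}{{\mathcal X}}
\newcommand{\Pic}{{\rm Pic}}
\renewcommand{\div}{{\rm div}}

\title{The rank of the Weierstrass subgroup\\can be read off in genus two.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Girard, Kohel and
Ritzenthaler that, in characteristic~$0$, the Weierstrass points of the
generic curve of genus $g\geq 3$ satisfy no relation in the Jacobian.
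The proof does not use the monodromy theorem of Eisenbud and Harris.
\end{abstract}

The differences of the Weierstrass points of a curve generate a subgroup
of its Jacobian, called the {\it Weierstrass subgroup}. A curve of genus
$g$ has at most $g^3-g$ Weierstrass points, so the rank of this subgroup
is at most $g^3-g-1$. On special curves it can be much smaller, and on
hyperelliptic curves it is zero. Girard obtained the lower bound $11$ for
the generic curve of genus~$3$, and Girard, Kohel and
Ritzenthaler~\cite{GKR} then settled every genus.

\begin{thm}\label{Main}
  Let $g\geq 3$. In characteristic $0$, the generic curve of genus $g$
  has a free abelian Weierstrass subgroup of rank $g^3-g-1$.
\end{thm}

Their proof, the only earlier one we know of, rests on the theorem of
Eisenbud and Harris~\cite{EH} that the Galois group of the Weierstrass
points is the full symmetric group. This makes the Weierstrass subgroup
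either finite or of maximal rank, and a comparison of hyperelliptic with
trigonal curves excludes the first case. The depth lies in~\cite{EH},
which draws on the theory of limit linear series developed in three other
papers.

We need only the classical fact that the Galois group is transitive.
Given this, it is enough to find {\em one} Weierstrass point which occurs
in no relation. To find it, we specialise once, to a nodal curve
containing a curve $Y$ of genus~$2$. A relation restricts to $Y$, where
the question comes down to telling two double covers of the Jacobian
apart. We take for granted only standard facts on Jacobians, Wronskians,
Hurwitz spaces and stable curves. The transitivity is proved here, and so
is the fact that the generic curve has $g^3-g$ distinct Weierstrass
points.

Several of the ingredients are borrowed. The transitivity goes back to
Arbarello~\cite{Arbarello}, and the method is that of Clebsch and
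Hurwitz~\cite{Hurwitz}. Limits of Weierstrass points on nodal curves are
studied in much greater generality in~\cite{Lax,CG,EM}; we use only the
immediate case in which the Wronskian does not vanish on a component.
Proving double transitivity by the irreducibility of a variety of pairs
is a standard method (see Harris~\cite{Harris}), and the idea of using it
to constrain relations is adapted from~\cite{GKR}. Our contribution is
the reduction to genus~$2$ and the calculation made there.

After fixing notation, we explain how a relation specialises to $Y$ and
prove the transitivity. We then show that no relation exists on $Y$, and
the theorem follows in a few lines.

\section{The Weierstrass points of a divisor.}

Let $X$ be a smooth projective curve over an algebraically closed field
of characteristic~$0$, and let $D$ be a divisor with
$\ell(D)=\dim H^0(X,\Oe(D))=g$. At a point $P$, the nonzero sections of
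$\Oe(D)$ vanish to orders $a_0<\dots<a_{g-1}$. The {\em weight} of $P$ is
$w(P)=\sum(a_i-i)$, and the points of positive weight are the
{\em Weierstrass points of} $D$. From the definition,
\begin{align}
  w(P)\geq 1 &\iff \ell(D-gP)\geq 1, \label{eq_one}\\
  w(P)\geq 2 &\iff \ell(D-(g+1)P)\geq 1 \ \text{ or }\
                   \ell(D-(g-1)P)\geq 2. \label{eq_two}
\end{align}
The Wronskian of a basis of $H^0(X,\Oe(D))$ is nonzero, and its divisor is
\begin{equation}\label{eq_wronskian}
  \sum_P w(P)\,P \ \sim\ gD+\binom{g}{2}K_X
\end{equation}
(see~\cite[Chapter I, Exercises C]{ACGH}). When $X$ has genus $g$ and
$D=K_X$, we recover the usual Weierstrass points, of total weight $g^3-g$.

From now on $g\geq 3$. We write $\Ce$ for the generic curve, defined over
the function field of the moduli space $\Me_g$, and $\We$ for the set of
its geometric Weierstrass points. Extension of scalars changes neither
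Weierstrass points nor linear equivalence. As $\Me_g$ is defined over
$\Q$, we may therefore take the ground field to be $\C$.

\section{Specialisation to a nodal curve.}

Let $Y$ be a smooth complex curve of genus $2$ and let
$B=b_1+\dots+b_{g-1}$ be a sum of distinct points of $Y$. By
Riemann-Roch, $\ell(K_Y+B)=g$.

\begin{prop}\label{prop_special}
  Suppose that the Weierstrass points $P_1,\dots,P_N$ of $K_Y+B$ have
  weight $1$ and lie outside $B$. Then there are points
  $W_1,\dots,W_N\in\We$ of weight $1$ such that every relation
  $\sum_{W\in\We}n_W W\sim 0$ on $\Ce$ gives a relation
  $$
  \sum_{i=1}^N n_{W_i}P_i+\sum_{j=1}^{g-1}m_jb_j\sim 0
  $$
  on $Y$, for some integers $m_j$.
\end{prop}

\begin{proof}
  Form a stable curve $X_0$ of genus $g$ by gluing the $b_j$ to distinct
  points of a line $\PP^1$ or, if $g=3$, by gluing $b_1$ to $b_2$. The
  restriction map
  $$
  H^0(X_0,\omega_{X_0})\longrightarrow H^0(Y,\Oe(K_Y+B))
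  $$
  is injective, since a form vanishing on $Y$ has no residues at the
  nodes, and so is regular, hence zero, on the line. Both spaces have
  dimension $g$, so the map is an isomorphism.

  The stack of stable curves of genus $g$ is smooth and
  irreducible~\cite{DM}. Hence, over a finite extension of $\C(\Me_g)$,
  the curve $\Ce$ has a stable model $\Xe$ over a discrete valuation ring
  $R$ whose special fibre is $X_0$, up to extension of scalars. (Blow up
  the point $[X_0]$ in an \'etale chart and localise along the exceptional
  divisor.) After a further finite extension, every $W\in\We$ extends to
  a section $\overline W$ of $\Xe$. Let $\Ue\subset\Xe$ be the open
  subscheme made up of the generic fibre and $Y^\circ=Y\setminus B$. It
  is smooth over $R$, with irreducible special fibre $Y^\circ$.

  A basis of the free $R$-module $H^0(\Xe,\omega_{\Xe/R})$ reduces to a
  basis of $H^0(X_0,\omega_{X_0})$. Its Wronskian on $\Ue$ therefore
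  restricts on $Y^\circ$ to the Wronskian of $K_Y+B$, which is nonzero.
  So its divisor on $\Ue$ is $\sum w(W)\overline W$, and this divisor
  cuts out $P_1+\dots+P_N$ on $Y^\circ$. Thus each $P_i$ is the reduction
  of exactly one $W_i\in\We$, this point has weight $1$, and no other
  point of $\We$ reduces into $Y^\circ$.

  Now let $\sum n_WW=\div(f)$. Multiply $f$ by a power of a uniformiser
  of $R$ so that it has neither a zero nor a pole along $Y^\circ$. It
  then restricts to a nonzero rational function on $Y$, whose divisor
  away from $B$ is $\sum n_{W_i}P_i$.
\end{proof}

\section{Transitivity of the generic Galois group.}

The two results of this section are classical
(see~\cite{Arbarello,Kluitmann}), and we include their short proofs.
A {\em braid move} on a sequence of transpositions replaces two adjacent
entries $(s,t)$ by $(t,tst)$ or, inversely, by $(sts,s)$.

\begin{lem}\label{lem_braid}
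  Any two factorisations of a $d$-cycle $c\in S_d$ into $r$
  transpositions are related by braid moves.
\end{lem}

\begin{proof}
  This is clear for $d=2$, so let $d\geq 3$. In a given class, choose a
  factorisation in which the number $m$ of entries moving the letter $d$
  is least. Braid moves bring these $m$ entries to the right-hand end.
  They are then all equal to one transposition $t=(a\,d)$, since for
  $a\neq b$ the move $((a\,d),(b\,d))\mapsto((b\,d),(a\,b))$ lowers $m$.

  Suppose that $m\geq 2$. Two moves turn $(s,t,t)$ into $(t,t,s)$, and
  two others turn it into $(sts,sts,s)$. So a pair $(t,t)$ can be slid to
  any position and conjugated by any of the remaining entries, leaving
  these unchanged. They have product $c$, and hence generate $S_d$. The
  pair can thus be made $((1\,2),(1\,2))$, which lowers $m$.

  Therefore $m=1$, and $a=c^{-1}(d)$ is determined by $c$. The first
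  $r-1$ entries factorise the $(d-1)$-cycle $ct\in S_{d-1}$, and we
  conclude by induction.
\end{proof}

\begin{prop}\label{prop_transitive}
  The absolute Galois group of $\C(\Me_g)$ is transitive on $\We$.
\end{prop}

\begin{proof}
  The orbits correspond to those components $V$ of the locus of
  Weierstrass points in $\Me_{g,1}$ which dominate $\Me_g$. Each has
  dimension $3g-3$. For $(X,P)\in V$ there is a cover $X\to\PP^1$ of
  degree $d\leq g$ whose only pole is $P$. By Riemann-Hurwitz it has
  $r\leq 2g+d-1$ finite branch points. Up to affine transformations of
  the target, such covers depend on $r-2\leq 3g-3$ parameters. At a
  general point of $V$ we must then have $d=g$ and $r=3g-1$.

  Hence $V$ lies in the closure of the image of the Hurwitz space $H$ of
  covers of degree $g$, totally ramified over $\infty$, with $3g-1$
  further simple branch points. The space $H$ is an unramified cover of
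  the space of branch sets. It is connected by Lemma~\ref{lem_braid}, and
  so irreducible. Its image consists of Weierstrass points, so the
  closure of this image equals $V$. There is thus only one $V$.
\end{proof}

\section{Independence on a curve of genus two.}

Let $Y$ be a curve of genus $2$ over $\overline\Q$. We embed it in its
Jacobian $J$, taking as origin a fixed point of the hyperelliptic
involution. Then $-Y=Y$, and $K_Y$ sums to $0$ in $J$. By Riemann-Roch,
each nonzero point of $J$ is the sum of a unique unordered pair of points
of $Y$. So, over $J\setminus\{0\}$, the map
$$
\delta: Y\times Y\longrightarrow J,\qquad (P,P')\longmapsto P-P'
$$
is a double cover, with fibres $\{(P,P'),(-P',-P)\}$. It is branched along
the curve $\Delta=\{2P : P\in Y\}$.

Choose $b_1,\dots,b_{g-1}\in Y(\C)$ algebraically independent over
$\overline\Q$, let $B$ be the divisor they form, and let $z$ be their sum
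in $J$. Let $k\subset\C$ be the algebraic closure of
$\overline\Q(b_3,\dots,b_{g-1})$. Then $b_1+b_2$, and hence $z$, is a
generic point of $J$ over $k$; that is, it lies on no curve defined
over~$k$.

By~\eqref{eq_one}, a point $P$ is a Weierstrass point of $K_Y+B$ exactly
when $z=gP+Q$ for some $Q\in Y$. By~\eqref{eq_two}, weight at least $2$
would force $z=(g\pm1)P$, which is impossible as $z$ is generic.
So~\eqref{eq_wronskian} shows that there are $N=2g^2$ Weierstrass points
$P_1,\dots,P_N$, all of weight $1$, and that
\begin{equation}\label{eq_sum}
  P_1+\dots+P_N\ \sim\ \binom{g+1}{2}K_Y+gB.
\end{equation}
Conjugation over $k(z)$ permutes the $P_i$. It also preserves the pair
$\{b_1,b_2\}$, since it fixes their sum. These points therefore generate
a finite Galois extension $E$ of $k(z)$, whose group we call $G$.

\begin{lem}\label{lem_double}
  For $i\neq j$, the point $P_i-P_j$ is generic in $J$ over $k$. The
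  group $G$ is doubly transitive on $P_1,\dots,P_N$.
\end{lem}

\begin{proof}
  Write $z=gP_i+Q_i=gP_j+Q_j$ and $u=P_i-P_j\neq0$, so that
  $gu=Q_j-Q_i$. If $gu=0$, then $u$, and with it $P_i$, is defined over
  $k$. This is impossible, because $z$ lies on the curve $gP_i+Y$. So the
  fibres of $\delta$ over $u$ and $gu$ are both finite. Then $P_i$, $Q_i$
  and $z$ are algebraic over $k(u)$, and $u$ is generic.

  It follows that $(P_i,P_j,Q_i,Q_j)$ is a point of
  $$
  Z=\{(P,P',Q,Q')\in Y^4 \,:\, g(P-P')=Q'-Q\}
  $$
  which the map $P-P'$ sends to the generic point of $J$. Now $Z$ is the
  fibre product over $J$ of $\delta$ and the pullback of $\delta$ by the
  \'etale map $[g]:J\to J$. These two double covers are branched along
  $\Delta$ and $[g]^{-1}\Delta$ respectively. The two curves are
  different: otherwise $\Delta$, which contains $0$, would contain all
  points of order dividing a power of $g$, and these are dense in $J$.
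  The covers thus define distinct quadratic field extensions of $k(J)$,
  whose tensor product is a field. In other words, the $k$-scheme $Z$ has
  a single point above the generic point of $J$.

  Any two of the quadruples $(P_i,P_j,Q_i,Q_j)$, $i\neq j$, are therefore
  carried to one another by a $k$-isomorphism of the fields they
  generate. Such an isomorphism fixes $z=gP+Q$, and so extends to an
  element of $G$.
\end{proof}

\begin{prop}\label{prop_independent}
  The classes of $P_1,\dots,P_N,b_1,\dots,b_{g-1}$ are linearly
  independent in $\Pic(Y_\C)$. In particular, no $P_i$ lies in $B$.
\end{prop}

\begin{proof}
  Let $S\subset\Pic(Y_E)\otimes\Q$ be the span of
  $K_Y,b_1,\dots,b_{g-1}$. These classes form a basis of $S$, since a
  relation involving $b_j$ would make it algebraic over the field
  generated by the other points, and $\deg K_Y\neq0$. The space $S$ is
  stable under $G$, with orbits of at most two elements. By
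  Lemma~\ref{lem_double}, no difference $P_i-P_j$ with $i\neq j$ is
  torsion, so the classes of the $P_i$ form an orbit of $N>2$ elements.
  Hence no $P_i$ lies in $S$, although their sum does,
  by~\eqref{eq_sum}.

  Suppose that $\sum n_iP_i+\sum m_jb_j\sim0$. Number the points so that
  $n_1$ is the largest of the $n_i$, and let $n$ be the mean of
  $n_2,\dots,n_N$. The stabiliser of $P_1$ in $G$ is transitive on the
  other $P_i$, so averaging the relation over it gives
  $$
  (n_1-n)P_1+n(P_1+\dots+P_N)\in S.
  $$
  Thus $n_1=n$, and all the $n_i$ equal $n$. By~\eqref{eq_sum} the
  relation becomes
  $$
  n\binom{g+1}{2}K_Y+\sum_j(ng+m_j)\,b_j\sim0,
  $$
  whence $n=0$ and every $m_j=0$.
\end{proof}

\section{Proof of the main theorem.}

It remains to put the three propositions together.

\setcounter{thm}{0}
\begin{thm}
  Let $g\geq 3$. In characteristic $0$, the generic curve of genus $g$
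  has a free abelian Weierstrass subgroup of rank $g^3-g-1$.
\end{thm}

\begin{proof}
  The pair $(Y,B)$ of the preceding section satisfies the hypotheses of
  Proposition~\ref{prop_special}. The resulting point $W_1\in\We$ has
  weight $1$, and by Proposition~\ref{prop_independent} it has
  coefficient $0$ in every principal divisor supported on $\We$. Both
  properties are preserved by Galois conjugation, so by
  Proposition~\ref{prop_transitive} they hold for every point of $\We$.
  Hence $\We$ has $g^3-g$ elements and supports no nonzero principal
  divisor. The group of divisors of degree $0$ supported on $\We$, which
  is free of rank $g^3-g-1$, therefore maps isomorphically onto the
  Weierstrass subgroup.
\end{proof}

The hypothesis $g\geq3$ provides the two points $b_1,b_2$ which make $z$
generic in $J$. For $g=3$ the curve $X_0$ is a plane quartic with one
node, and the $P_i$ are its $18$ flexes. The Weierstrass points which
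reduce to a node or to the line never have to be located, and this is why
limit linear series are not needed. The argument does not determine the
Galois group of $\We$, for which one still relies on~\cite{EH}.

\end{document}
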